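\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M_n}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Cancellation of connected summands]{On the cancellation of connected summands of high-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cancellation in connected sums of closed oriented manifolds of dimension $n \ge 5$. Every aspherical spin manifold can be cancelled in the topological and PL categories, and up to a homotopy sphere in the smooth category. The torus can be cancelled in all three categories. In contrast, $S^1 \times S^{n-1}$ cannot be cancelled, even up to homotopy equivalence.
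\end{abstract}
\maketitle

\section{Introduction}
Let $\Cat$ be one of $\Top$, $\PL$ and $\Diff$. The closed, connected, oriented $n$-dimensional $\Cat$-manifolds, taken up to orientation-preserving isomorphism $\cong$, form a commutative monoid $\M^{\Cat}$ under connected sum. A manifold $M$ is \emph{cancellable} if
$$X \# M \cong Y \# M \quad \textrm{implies} \quad X \cong Y$$
for all $X, Y \in \M^{\Cat}$. Units are cancellable for trivial reasons. For $n \ge 5$ the units are the homotopy spheres.

In dimension $3$ every manifold is cancellable, by the prime decomposition theorem of Kneser \cite{Kn} and Milnor \cite{Mi}. The higher-dimensional monoids were investigated by Bokor, Crowley, Friedl, Hebestreit, Kasprowski, Land and Nicholson \cite{BCF}. They proved that $S^2 \times S^{n-2}$ is not cancellable for $n \ge 4$, and that for $n \ge 17$ the manifold $S^5 \times S^{n-5}$ is not cancellable even among simply connected manifolds. Cancellation does hold inside certain submonoids of highly connected manifolds (see \cite[\S 3]{BCF}), but such results restrict $X$ and $Y$. It was left open whether $\M^{\Cat}$ contains any cancellable element besides its units when $n \ge 4$.

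In this paper we settle this problem for all $n \ge 5$ and in all three categories. We call an oriented manifold spin if $w_2=0$.

\begin{thm}\label{thm:main}
Let $n \ge 5$ and $M, X, Y \in \M^{\Cat}$, with $M$ aspherical and spin. If $X \# M \cong Y \# M$, then $X \cong Y \# \Sigma$ for a homotopy sphere $\Sigma$.

In particular, $M$ is cancellable if $\Cat$ is $\Top$ or $\PL$.
\end{thm}

No assumption is made on $X$ and $Y$, and $M$ is not required to satisfy the Borel conjecture. For the torus $\mathbb T^n$ the homotopy sphere can be removed in the smooth category as well.

\begin{thm}\label{thm:torus}
For $n \ge 5$, the torus $\mathbb T^n$ is cancellable in $\M^{\Diff}$.
\end{thm}

\begin{cor}
For every $n \ge 5$ and every $\Cat$, the monoid $\M^{\Cat}$ contains cancellable elements which are not units.
\end{cor}

An oriented prime $3$-manifold with infinite fundamental group is either aspherical or $S^1 \times S^2$. In high dimensions these two kinds of summands behave in opposite ways.

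\begin{thm}\label{thm:handle}
Let $n \ge 5$ and $r \ge 2$. There are manifolds $X_1, \dots, X_r \in \M^{\Diff}$, no two of which are homotopy equivalent, such that
$$X_1 \# (S^1 \times S^{n-1}) \cong \cdots \cong X_r \# (S^1 \times S^{n-1}).$$
\end{thm}

These manifolds come from a failure of cancellation for $2$-complexes.

\begin{thm}\label{thm:complex}
For every $r \ge 2$ there are finite connected $2$-complexes $L_1, \dots, L_r$, no two of which are homotopy equivalent, such that the complexes $L_k \vee S^1$ are all simple homotopy equivalent.
\end{thm}

\begin{rem}
Our results do not cover dimension $4$. We also do not know whether Theorem \ref{thm:main} holds for non-spin aspherical manifolds. The spin condition is used to construct the $2$-connected bordism in \S \ref{subsec:bordism}.
\end{rem}

The usual tool for comparing connected sums is Cappell's splitting theorem \cite{Ca76}. Kreck and L\"uck \cite{KL}, for example, used it to study the topological rigidity of connected sums. It does not apply directly to our problem. An isomorphism $X \# M \cong Y \# M$ need not carry $\pi_1(X)$ to a conjugate of $\pi_1(Y)$, and the two separating spheres need not be homotopic. Moreover, splitting can fail when the fundamental group has elements of order $2$ \cite{Ca74}.

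We therefore kill the fundamental group of the aspherical summand before splitting. The key fact is that the cohomology of $M$ with coefficients in an induced module vanishes below the top degree. This allows us to match the two decompositions up to homotopy, once a $2$-connected bordism has been attached to the summand. The splitting problem which remains has a simply connected side, and can be treated by the method of Browder \cite{Br} and Wall \cite[Theorem 12.1]{Wall}.

The complexes in Theorem \ref{thm:complex} are based on an idea of Hog-Angeloni, Lustig and Metzler \cite{HLM}: in a free product, two relators of coprime orders can be merged into one. We distinguish the complexes by a version of Metzler's bias invariant \cite{Me} for an infinite cyclic covering. Nicholson \cite{Ni} combined these two ideas to show that, over a free product, the decomposition of $\pi_2$ into induced modules need not be unique.

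In \S \ref{sec:collapse} we compare, up to homotopy, two aspherical summands with conjugate fundamental groups. In \S \ref{sec:surgery} we cancel such summands by surgery. The $2$-complexes are constructed in \S \ref{sec:complex}, and the theorems above are proved in \S \ref{sec:proofs}.

\section{The collapse maps}\label{sec:collapse}
In this section and the next, $n \ge 5$, and $Z \in \M^{\Cat}$ has two connected sum decompositions
$$Z = X \# M = Y \# N .$$
They give free product decompositions $\pi_1(Z) = G * \Gamma = G' * \Delta$, where $G$, $\Gamma$, $G'$ and $\Delta$ are the fundamental groups of $X$, $M$, $Y$ and $N$. We assume that
\begin{equation}\label{eq:hyp}
\textrm{$M$ and $N$ are aspherical and spin, and $\Gamma$ is conjugate to $\Delta$.}
\end{equation}
Let $c \colon Z \to X \vee M$ and $c' \colon Z \to Y \vee N$ collapse the separating spheres. A subscript $0$, as in $N_0 \subset Z$, indicates that the open disk used for the connected sum has been removed. In the topological category we use handle decompositions, transversality, simple homotopy types and surgery as provided by \cite{KiSi} and \cite{Qu}.

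Choose a handle decomposition of $N$ with a single $n$-handle, whose interior contains the disk used for the connected sum. Let $K$ be the union of the handles of index at most $n-2$, and let $H$ be the union of the others. Then $H$ is a boundary connected sum of copies of $S^1 \times D^{n-1}$, and the inclusions $\partial H \subset H$ and $K \subset N$ induce isomorphisms on $\pi_1$. We have
$$Z = K \cup_{\partial H} O, \qquad O = Y \# H .$$

\subsection{Compression into the aspherical summand}
We first show that, up to homotopy, $c$ matches the two summands on $K$.

\begin{lem}\label{lem:compress}
There is a homotopy equivalence $h \colon M \to N$ such that the map $(\id \vee h) \circ c \colon Z \to X \vee N$ is homotopic to a map $c_1$ whose restriction to $K$ is the inclusion $K \subset N$.
\end{lem}
\begin{proof}
The covering of $X \vee M$ with fundamental group $\Gamma$ has the form $M \vee A$, with $A$ simply connected. By (\ref{eq:hyp}), $c|_{N_0}$ lifts to a map $N_0 \to M \vee A$ which is an isomorphism on $\pi_1$. The obstructions to deforming this map into $M$ lie in the groups $H^j(N_0; \pi_j(M \vee A, M))$, $j \ge 2$.

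In the universal covering of $M \vee A$, collapse the contractible subspace $\wt M$. This gives an isomorphism of $\Gamma$-modules
$$\pi_j(M \vee A, M) \cong \pi_j\Big(\bigvee_{\gamma \in \Gamma} A\Big),$$
where $\Gamma$ permutes the wedge summands. Collapsing the summand indexed by $\gamma$ defines an idempotent endomorphism $e_{\gamma}$ of this group. These idempotents commute, and each element is fixed by all but finitely many of them. Hence the group is the direct sum, over the finite subsets $S \subset \Gamma$, of the subgroups
$$P_S = \{ z \ | \ e_{\gamma} z = 0 \textrm{ for } \gamma \in S, \ e_{\gamma} z = z \textrm{ for } \gamma \notin S \}.$$
Every element comes from a finite subwedge, so $P_{\emptyset}=0$. We have $\gamma P_S = P_{\gamma S}$. Since $\Gamma$ is torsion-free, it acts freely on its nonempty finite subsets. Therefore the module is of the form $\z[\Gamma] \otimes P$ for an abelian group $P$.

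For $j \le n-2$, Poincar\'e duality now gives
$$H^j(N_0; \z[\Gamma] \otimes P) \cong H^j(N; \z[\Gamma] \otimes P) \cong H_{n-j}(\wt N; P) = 0.$$
As $K$ has the homotopy type of an $(n-2)$-complex, $c|_K$ is homotopic to a map $K \to M$ which is an isomorphism on $\pi_1$. By asphericity this map extends to a homotopy equivalence $N \to M$. Let $h$ be a homotopy inverse, and apply the homotopy extension property.
\end{proof}

\subsection{A $2$-connected bordism}\label{subsec:bordism}
Fix a spin structure on $N$. Attach $2$-handles to $N \times I$ along generators of $\pi_1(N \times \{1\})$, with framings chosen so that the spin structure extends. The new end is simply connected and spin, and its $\pi_2$ maps onto that of the bordism. Since $n \ge 5$, generators of this group are represented by disjoint embedded spheres with trivial normal bundles. Attach $3$-handles along them. The result is a compact $2$-connected spin manifold $T$ with
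$$\partial T = N \sqcup N' .$$

We now regard $c_1$ as a map to $X \vee T$, and $c'$ as a map to $Y \vee T$. Denote the wedge points by $t_0 \in N$ and $y_0 \in \mathrm{int}\, H$, respectively. Let $CH$ be the cone on $H$, based at the cone point. Since $H$ has the homotopy type of a graph, the inclusion $H \subset T$ extends to a map $\lambda \colon CH \to T$ sending the cone point to $t_0$.

\begin{lem}\label{lem:cone}
The map $c_1|_O \colon O \to X \vee T$ is homotopic relative to $\partial H$ to $(\id \vee \lambda) \circ e$, for a map $e \colon O \to X \vee CH$ which is the inclusion on $\partial H$.
\end{lem}
\begin{proof}
Let $E$ be the double mapping cylinder of
$$N \longleftarrow \wt N \longrightarrow \wt N \times X,$$
where the second map is given by the base point of $X$. The natural projection $p \colon E \to N$ is a fiber bundle with section $N \subset E$. Since $\wt N$ is contractible, there are homotopy equivalences
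$$q \colon E \longrightarrow X \vee (N \cup C\wt N) \longrightarrow X \vee N.$$
The first is induced by the projection $\wt N \times X \to X$, and the second by a retraction onto $N$ sending the cone point to $t_0$. As $q$ is the identity on $N$, the map $c_1|_O$ is homotopic relative to $\partial H$ to $q \circ e_0$, where $e_0 \colon O \to E$ is the inclusion on $\partial H$.

We claim that $p \circ e_0$ factors, up to homotopy, through a graph. On $\pi_1(O) = \pi_1(H) * G'$, it induces the obvious homomorphism on the first factor. On the second factor it induces, up to conjugation, the composite
$$G' \subset G * \Gamma \longrightarrow \Gamma \stackrel{h_*}{\longrightarrow} \Delta .$$
By (\ref{eq:hyp}), $G'$ meets every conjugate of $\Gamma$ trivially. By the Kurosh subgroup theorem, $G'$ is therefore the free product of a free group and of subgroups of conjugates of $G$. The composite kills the latter subgroups, so it factors through a free group.

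Consequently there are a space $J$, obtained from $H$ by attaching a wedge of circles at a point of $\partial H$, and maps
$$\alpha \colon O \to J, \qquad \beta \colon J \to N,$$
which are the inclusions on $\partial H$ and on $H$ respectively, such that $\beta \circ \alpha$ and $p \circ e_0$ induce the same homomorphism on $\pi_1$. Since $N$ is aspherical and $\partial H$ is connected, these two maps are homotopic relative to $\partial H$.

Lifting this homotopy, we may assume that $e_0$ factors through the pull-back $\beta^*E$, by a map which is the inclusion $\partial H \subset J$ on $\partial H$. The space $\beta^*E$ is the double mapping cylinder of $J \leftarrow \hat J \to \hat J \times X$, where $\hat J = \beta^* \wt N$ is a covering of $J$. Let $R$ be the mapping cone of $\hat J \sqcup H \to J$, based at the cone point. It contains $J \cup C\hat J$ and $CH$. By the definition of $q$, the map $\beta^*E \to X \vee T$ factors as
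$$\beta^*E \longrightarrow X \vee (J \cup C \hat J) \subset X \vee R \stackrel{\id \vee \mu}{\longrightarrow} X \vee T,$$
where $\mu = \beta$ on $J$, and where we put $\mu = \lambda$ on $CH$.

Since $CH$ is contractible, there is a retraction $\rho \colon R \to CH$. The spaces $J$, $\hat J$ and $H$ have the homotopy types of graphs, so the cohomology of $(R, CH)$ vanishes above degree $2$. As $T$ is $2$-connected, all the groups $H^i(R, CH; \pi_i(T))$ vanish. Thus $\mu$ is homotopic to $\lambda \circ \rho$ relative to $CH$. The composite $e \colon O \to X \vee R \to X \vee CH$ has the required properties.
\end{proof}

We can now compare the two collapse maps.

\begin{prop}\label{prop:wedge}
There are a finite wedge $B$ of $(n-1)$-spheres and based maps
$$f \colon Y \to X, \qquad x \colon B \to X, \qquad V \colon (T,y_0) \to (B \vee T, t_0)$$
with the following properties.
\begin{enumerate}
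\item $V$ is the inclusion on $N'$, and its projection to $T$ is homotopic to the identity.
\item Let $\Phi \colon Y \vee T \to X \vee T$ be $f$ on $Y$ and $(x \vee \id) \circ V$ on $T$. Then $\Phi \circ c'$ is homotopic to $(\id \vee h) \circ c$.
\end{enumerate}
\end{prop}
\begin{proof}
The space $H_0/\partial H$ is homotopy equivalent to a wedge $B$ of $(n-1)$-spheres, one for each $(n-1)$-handle. The boundary of the removed disk is null-homologous in this space, hence null-homotopic. So the equivalence extends to a map $u \colon H/\partial H \to B$. Regard $u$ as a map $\partial T \to B$ which is constant on $K$ and on $N'$. The obstructions to extending it over $T$ lie in
$$H^n(T,\partial T; \pi_{n-1}(B)) \cong H_1(T;\pi_{n-1}(B)) = 0$$
and in $H^{n+1}(T,\partial T; \pi_n(B)) \cong \pi_n(B)$. The second obstruction can be removed by changing $u$ on the disk $H - H_0$. Hence we may assume that $u$ extends to $U \colon T \to B$.

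The projection $B \vee CH \to B$ is a homotopy equivalence. So there is a map $v \colon H \to B \vee CH$ which is the inclusion on $\partial H$, sends $y_0$ to the wedge point, and has projection to $B$ homotopic to $u$ relative to $\partial H$. Define $V|_N \colon N \to B \vee T$ to be the inclusion on $K$ and $(\id \vee \lambda) \circ v$ on $H$. Its projection to $B$ is homotopic to $u$. Its projection to $T$ is homotopic to the inclusion, because $CH$ is contractible.

It follows that $(U, \id) \colon T \to B \times T$ is homotopic relative to $N'$ to an extension of $V|_N$. Since $B$ is $(n-2)$-connected and $T$ is $2$-connected, the pair $(B \times T, B \vee T)$ is $(n+1)$-connected. So this extension can be deformed into $B \vee T$ relative to $\partial T$. This defines $V$ and proves (1).

The collapse $O \to Y \vee H$ and the projection of $v$ to $B$ define a map
$$\kappa \colon O/\partial H \to Y \vee B.$$
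It is an isomorphism on $\pi_1$, restricts to a homotopy equivalence $H_0/\partial H \to B$, and induces the identity on the quotient $Y$. Thus it is an isomorphism on homology with all local coefficients, and hence a homotopy equivalence.

Choose $f$ and $x$ so that $(f,x) \circ \kappa$ is based homotopic to the projection to $X$ of the map $e$ in Lemma \ref{lem:cone}. Consider the map $O \to Y \vee H \to X \vee CH$ given by $f$ and $(x \vee \id) \circ v$. Since $X \vee CH \to X$ is a homotopy equivalence, this map is homotopic to $e$ relative to $\partial H$. Composing with $\id \vee \lambda$, we see that $\Phi \circ c'$ and $c_1$ are homotopic on $O$ relative to $\partial H$. They agree on $K$, and (2) follows.
\end{proof}

\section{Cancellation of conjugate summands}\label{sec:surgery}
In this section we turn Proposition \ref{prop:wedge} into an $s$-cobordism. The subgroups $\Gamma$ and $\Delta$ have the same normal closure in $\pi_1(Z)$, and both $\pi_1(X)$ and $\pi_1(Y)$ are the quotient by this normal subgroup. We call the resulting isomorphism $\pi_1(Y) \cong \pi_1(X) = G$ \emph{canonical}.

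Let $P(X,M)$ be the boundary connected sum of $X \times I$ and $M \times I$. Its boundary is $Z \sqcup X \sqcup M$. Define $P(Y,N)$ in the same way. Let $T_h$ be the union of $T$ and the mapping cylinder of $h \colon M \to N$. Then $(T_h, M \sqcup N')$ is a Poincar\'e pair, and it is simple because $T_h$ is simply connected. Put
$$Q = P(Y,N) \cup_N T, \qquad \ov Q = P(X,M) \cup_M T_h .$$
Thus $(Q; Z, Y \sqcup N')$ is a manifold triad and $(\ov Q; Z, X \sqcup N')$ is a simple Poincar\'e triad.

\begin{prop}\label{prop:simple}
The map $f \colon Y \to X$ is a simple homotopy equivalence inducing the canonical isomorphism, up to conjugation. There is a simple homotopy equivalence $\Psi \colon Q \to \ov Q$ which is $f$ on $Y$ and the identity on $Z \sqcup N'$.
\end{prop}
\begin{proof}
There are simple homotopy equivalences $Q \to Y \vee T$ and $\ov Q \to X \vee T$ which are the inclusions on $Y \sqcup N'$ and $X \sqcup N'$. On $Z$ they are homotopic to $c'$ and $(\id \vee h) \circ c$. By Proposition \ref{prop:wedge} and the homotopy extension property, $\Phi$ therefore corresponds to a map $\Psi$ with the stated boundary values. Since $\Psi$ is the identity on $Z$, it has degree one and induces the canonical isomorphism on $\pi_1$.

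Take chain complexes with coefficients in $\z[G]$. The map
\begin{equation}\label{eq:rel}
\Psi_* \colon C_*(Q, Y \sqcup N') \to C_*(\ov Q, X \sqcup N')
\end{equation}
is identified, by the above equivalences and excision, with the map
$$\z[G] \otimes C_*(T, \{y_0\} \sqcup N'; \z) \to \z[G] \otimes C_*(T, \{t_0\} \sqcup N'; \z)$$
induced by $\Phi|_T$. Now $\Phi|_T$ factors through the simply connected space $B \vee T$. So, for a suitable choice of lifts, this chain map is obtained by extension of scalars from the integral chain map induced by the projection of $V$ to $T$. The latter is a chain equivalence by Proposition \ref{prop:wedge} (1). The Whitehead group of the trivial group vanishes, so (\ref{eq:rel}) is a simple equivalence.

Since $\Psi$ has degree one, cap product with $[\ov Q]$ is chain homotopic to the composite
$$C^{n+1-*}(\ov Q, X \sqcup N') \stackrel{\Psi^*}{\longrightarrow} C^{n+1-*}(Q, Y \sqcup N') \stackrel{\cap [Q]}{\longrightarrow} C_*(Q,Z) \stackrel{\Psi_*}{\longrightarrow} C_*(\ov Q,Z).$$
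Both cap products and $\Psi^*$ are simple equivalences, hence so is the last map. As $\Psi|_Z = \id$, it follows that $\Psi$ is a simple homotopy equivalence. Finally, (\ref{eq:rel}) and the additivity of torsion show that $f$ is a simple homotopy equivalence.
\end{proof}

We use two results of Wall on degree one normal maps to simple Poincar\'e complexes of dimension $n+1 \ge 6$ \cite[Theorems 3.2 and 3.3]{Wall}.
\begin{itemize}
\item A normal map which is a simple homotopy equivalence on the boundary has a natural obstruction in $L^s_{n+1}$ of the fundamental group of the target. It vanishes if and only if the map is normally bordant, relative to the boundary, to a simple homotopy equivalence.
\item Suppose that the map is a simple homotopy equivalence on one part of the boundary, and that the inclusion of the other part into the target is an isomorphism on $\pi_1$. Then the map is normally bordant, relative to the first part, to a simple homotopy equivalence of triads. This is the $\pi$-$\pi$ theorem.
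\end{itemize}

\begin{thm}\label{thm:conj}
Assume (\ref{eq:hyp}). Then there are a homotopy sphere $\Sigma$ and an isomorphism $Y \# \Sigma \cong X$ which induces the canonical isomorphism on $\pi_1$, up to conjugation.

If $\Cat = \Diff$ and both $M$ and $N$ are diffeomorphic to $\mathbb T^n$, then one can take $\Sigma = S^n$.
\end{thm}
\begin{proof}
Glue a copy of $P(X,M)$ to $Q$ and to $\ov Q$ along $Z$, and extend $\Psi$ by the identity. The double of $P(X,M)$ along $Z$ is the interior connected sum $(X \times I) \# (M \times I)$. Absorbing $M \times I$ into the mapping cylinder, we obtain a compact manifold $W$ and a simple homotopy equivalence
$$W \to \ov W = (X \times I) \# T_h .$$
On $\partial W = X \sqcup Y \sqcup M \sqcup N'$ it is $f$ on $Y$ and the identity elsewhere. Regard it as a normal map with vanishing surgery obstruction.

The separating $n$-sphere divides $\ov W$ into $\ov W_X$ and $\ov W_T$, the complements of open disks in $X \times I$ and in $T_h$. Transversality gives a corresponding decomposition $W = W_X \cup_F W_T$. Both $S^n$ and $\ov W_T$ are simply connected. By the $\pi$-$\pi$ theorem, $(W_T,F) \to (\ov W_T, S^n)$ is normally bordant, relative to $M \sqcup N'$, to a homotopy equivalence
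\begin{equation}\label{eq:VT}
(W'_T, \Sigma) \to (\ov W_T, S^n).
\end{equation}
Attach the resulting bordism from $F$ to $\Sigma$ to $W_X$. This gives a normal map $W'_X \to \ov W_X$ which is a simple homotopy equivalence on the boundary $X \sqcup Y \sqcup \Sigma$.

The union $W'_X \cup_{\Sigma} W'_T \to \ov W$ is normally bordant to $W \to \ov W$ relative to the boundary, so its obstruction vanishes. Since (\ref{eq:VT}) is a simple homotopy equivalence, this obstruction is the image of the obstruction of $W'_X \to \ov W_X$. As $\pi_1(\ov W_X) \to \pi_1(\ov W)$ is an isomorphism, the latter vanishes too. After surgery in the interior, we may therefore assume that $W'_X \to \ov W_X$ is a simple homotopy equivalence.

Remove from $W'_X$ a tubular neighborhood of an arc joining $\Sigma$ to $Y$. The result is an $s$-cobordism between $X$ and $Y \# \Sigma$, for the appropriate orientation of $\Sigma$. It maps to $X$, by the identity on one end and by a map inducing $f_*$ on the other. The first statement follows from the $s$-cobordism theorem.

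\smallskip

Now let $M$ and $N$ be smooth tori. There are no exotic spheres in dimensions $5$ and $6$, so assume $n \ge 7$. Every homotopy equivalence between tori is homotopic to a diffeomorphism. Hence we may take $h$ to be a diffeomorphism and identify $T_h$ with $T$. Embed $N \times I$ in $S^{n+1}$, and use the induced spin structure on $N$ in the construction of $T$. Then
$$\mathcal H = D^{n+2} \cup_{N \times I} (T \times I)$$
is a spin manifold, built from a disk by attaching handles of index $2$ and $3$. Its reduced homology is $H_*(T,N)$. This is concentrated in degrees $2$ and $3$. It is free, because $H_2(T,N) \cong H_1(N) \cong \z^n$ and there are no handles of index above $3$. The inclusion $\partial \mathcal H \subset \mathcal H$ is $(n-2)$-connected.

The manifold $\partial \mathcal H$ contains $T \times \{0\}$. Replace this submanifold by $W'_T$. By (\ref{eq:VT}), the result is a smooth manifold with boundary $\Sigma$, homotopy equivalent as a pair to the complement of an open disk in $\partial \mathcal H$. It is thus simply connected and spin. In degrees up to $n-3 \ge (n+1)/2$, its reduced homology is free and concentrated in degrees $2$ and $3$.

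Perform surgery on a basis of $H_2$, and then on a basis of $H_3$. The normal bundles are trivial, since $w_2=0$ and $\pi_3(BO)=0$. These are surgeries below the middle dimension on primitive classes of infinite order, so they create no new homology. Hence $\Sigma$ bounds a contractible smooth manifold, and $\Sigma \cong S^n$ by the $h$-cobordism theorem.
\end{proof}

\section{The $2$-complexes $L_k$}\label{sec:complex}
Fix an integer $m \ge 2$. For a tuple $w=(w_1, \dots, w_m)$ of elements of the free group $\langle s,t \rangle$, let $L(w)$ be the $2$-complex of the presentation with generators $s,t,y,v,x_i,u_i$ and relators
$$y^2, \quad v^3, \quad a_i = y x_i y^{-1} x_i^{-3}, \quad b_i = v u_i v^{-1} u_i^{-4}, \quad c_i = x_i^2 \, w_i u_i^3 w_i^{-1},$$
where $1 \le i \le m$. We use the same symbols for the corresponding cells.

The relators other than the $c_i$ imply
\begin{equation}\label{eq:orders}
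(x_i^2)^4 = 1, \qquad (u_i^3)^{21} = 1.
\end{equation}
Since $4$ and $21$ are coprime, $c_i$ then forces $x_i^2 = u_i^3 = 1$. Thus the normal closure of the relators does not depend on $w$, and
$$\pi := \pi_1(L(w)) = G_2 * G_3 * \langle s,t \rangle, \qquad G_p = \z/p \times (\z/p * \cdots * \z/p),$$
with $m$ free factors in the bracket. For $k \in \z$, define $L_k$ by taking $w = (t^k,1, \dots, 1)$ and omitting the generator $s$. Then
$$L_k \vee S^1 = L(t^k,1,\dots,1).$$

\subsection{Adding a circle}
Let $[w] \in \z^2$ be the class of $w_1 \cdots w_m$ in the abelianization of $\langle s,t \rangle$.

\begin{lem}\label{lem:det}
If $[w]=[w']$, then $L(w)$ and $L(w')$ are simple homotopy equivalent.
\end{lem}
\begin{proof}
Let $L'$ be the common subcomplex obtained by omitting the cells $c_i$ of $L(w)$ and the cells $c'_i$ of $L(w')$. Consider cellular chains as left $\z[\pi]$-modules, and put $R = \partial C_2(L')$. Let $\xi_i$ and $\eta_i$ be the $1$-cycles defined by the words $x_i^2$ and $u_i^3$. Then
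$$\partial c_i = \xi_i + w_i \eta_i, \qquad \partial c'_i = \xi_i + w'_i \eta_i ,$$
and (\ref{eq:orders}) shows that $4\xi_i$ and $21\eta_i$ lie in $R$.

Let $D$ be the diagonal matrix with entries $w_i (w_i')^{-1}$. The product of its entries lies in the commutator subgroup of $\pi$. By the Whitehead lemma, $D$ is a product of elementary matrices over $\z[\pi]$. Multiply the off-diagonal entry of each factor by $64$. This gives a product $E$ of elementary matrices with
$$E \equiv I \pmod 4, \qquad E \equiv D \pmod{21}.$$
Therefore $\partial c_i = \partial \big(\sum_j E_{ij} c'_j + z_i\big)$ for some $z_i \in C_2(L')$.

The identity of $L'$ extends to a map $L(w) \to L(w')$. On each cell $c_i$, the extension can be altered by any element of $\pi_2(L(w')) = \ker \partial$. So we can arrange that it sends $c_i$ to the chain $\sum_j E_{ij} c'_j + z_i$. The map then induces the identity on $\pi$ and an isomorphism of chain complexes with trivial torsion.
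\end{proof}

\begin{prop}\label{prop:stable}
If $k$ is prime to $m$, then $L_k \vee S^1$ is simple homotopy equivalent to $L_1 \vee S^1$.
\end{prop}
\begin{proof}
The simple homotopy type of a presentation complex is unchanged by conjugating a relator, or by applying an automorphism of the free group to all relators. The automorphism which conjugates $v$ and the $u_i$ by $s$ shows that $L(t^k,1,\dots,1)$ is simple homotopy equivalent to $L(t^ks,s,\dots,s)$.

The class $k[t]+m[s]$ of the new tuple is primitive. It therefore equals $[\alpha(t)]$ for an automorphism $\alpha$ of $\langle s,t \rangle$. By Lemma \ref{lem:det} we may pass to $L(\alpha(t),1,\dots,1)$. Applying $\alpha^{-1}$ gives $L(t,1,\dots,1)$.
\end{proof}

\subsection{The homotopy type of $L_k$}
Without the generator $s$, the residue of $k$ modulo $m$ is a homotopy invariant up to sign.

\begin{prop}\label{prop:bias}
If $L_k$ and $L_l$ are homotopy equivalent, then $l \equiv \pm k \pmod m$.
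\end{prop}
\begin{proof}
Let $G = G_2 * G_3 * \langle t \rangle$ act on $\Lambda = \z[t,t^{-1}]$ through the projection to $\langle t \rangle$. In $C_*(L_k;\Lambda)$, the cells $y^2$ and $v^3$ have boundaries $2y$ and $3v$, and
$$\partial a_i = -2x_i, \qquad \partial b_i = -3u_i, \qquad \partial c_i = 2x_i + 3w_iu_i .$$
So $H_2(L_k;\Lambda)$ is free on the cycles $\sigma_i = c_i + a_i + w_i b_i$.

By the K\"unneth formula $H_2(G_p) \cong (\z/p)^m$, and
$$H_2(G;\Lambda) = (\Lambda \otimes H_2(G_2)) \oplus (\Lambda \otimes H_2(G_3)).$$
The relators $y^2, a_i, x_i^2$ present $G_2$. The second homology of this presentation complex is generated by the $m$ cycles $a_i + [x_i^2]$, where $[x_i^2]$ denotes the new $2$-cell. It maps onto $H_2(G_2)$, so the images $\alpha_i$ of these cycles form a basis of $H_2(G_2)$. In the same way, the cycles $b_i + [u_i^3]$ give a basis $\beta_i$ of $H_2(G_3)$. Map $L_k$ to the wedge of these two presentation complexes and a circle, sending $c_i$ to $[x_i^2] + w_i[u_i^3]$. This shows that the classifying map induces
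\begin{equation}\label{eq:hopf}
H_2(L_k;\Lambda) \to H_2(G;\Lambda), \qquad \sigma_i \mapsto \alpha_i + w_i \beta_i .
\end{equation}

Let $\varphi \colon L_k \to L_l$ be a based homotopy equivalence, inducing $\theta \in \mathrm{Aut}(G)$. On the maximal torsion-free abelian quotient of $G$, the automorphism $\theta$ is $t \mapsto t^{\pm 1}$. Thus $\varphi$ induces a semilinear isomorphism on $H_2(-;\Lambda)$. Write $\varphi_*\sigma_i = \sum_j A_{ij}\sigma_j$. Then $\det A = \pm t^d$ for some $d$.

The group $G_p$ has nontrivial center, so it is freely indecomposable. It contains elements of order $p$, and all its torsion is $p$-torsion. By the Kurosh subgroup theorem, $\theta(G_p)$ lies in a conjugate $g_pG_pg_p^{-1}$. Let $t^{n_p}$ be the image of $g_p$ in $\langle t \rangle$. Then $\theta_*$ maps $H_2(G_p)$ into $t^{n_p}H_2(G_p)$. Naturality of (\ref{eq:hopf}) now gives
$$A \equiv t^{n_2}A_2 \pmod 2, \qquad A D_l \equiv t^{n_3} D_{\pm k} A_3 \pmod 3,$$
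where $D_j = \mathrm{diag}(t^j,1,\dots,1)$ and $A_p$ has entries in $\z/p$. Taking determinants, we find
$$d = mn_2, \qquad d + l = mn_3 \pm k .$$
Hence $l \equiv \pm k \pmod m$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:torus}]
We are given $Z = X \# M = Y \# N$ with $N \cong M$. Write $\pi_1(Z) = G * \Gamma = G' * \Delta$ as in \S \ref{sec:collapse}. If $\Gamma$ and $\Delta$ are conjugate, then Theorem \ref{thm:conj} applies. Assume that they are not.

The groups $\Gamma$ and $\Delta$ have one end. By the Kurosh subgroup theorem, $\Delta$ is conjugate into $G$ or $\Gamma$, and $\Gamma$ is conjugate into $G'$ or $\Delta$. Suppose that $\Delta$ is conjugate into $\Gamma$. Since $\Delta$ is not conjugate into $G'$, neither is $\Gamma$. So
$$\Delta \subset a \Gamma a^{-1} \subset b \Delta b^{-1}$$
for some $a$ and $b$. A free factor is malnormal, so $b \in \Delta$ and the inclusions are equalities, contrary to our assumption. Therefore $\Delta$ is conjugate into $G$. By symmetry, $\Gamma$ is conjugate into $G'$.

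We reduce to the conjugate case by adding a third copy $M''$ of $M$, with fundamental group $\Gamma''$. After an isotopy, we may assume that the interiors of $X_0$ and $Y_0$ contain a common disk. Taking the connected sum there gives
$$Z'' = Z \# M'' = X \# M \# M'' = Y \# N \# M''.$$

There is an isotopy of $X$, supported in a ball, which interchanges the two parametrized disks at which $M$ and $M''$ are attached. It yields an orientation-preserving automorphism $\sigma$ of $Z''$ interchanging these two summands. On conjugacy classes of subgroups, $\sigma$ interchanges $[\Gamma]$ and $[\Gamma'']$. It fixes the class of every subgroup of $G$, and in particular $[\Delta]$. In the same way, the second decomposition gives an automorphism $\tau$ which interchanges $[\Delta]$ and $[\Gamma'']$ and fixes $[\Gamma]$. Hence $\sigma\tau\sigma$ takes $[\Delta]$ to $[\Gamma]$ and fixes $[\Gamma'']$.

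Apply Theorem \ref{thm:conj} to the decomposition $(X \# M'') \# M$ of $Z''$ and to the image of $(Y \# M'') \# N$ under $\sigma\tau\sigma$. We obtain a homotopy sphere $\Sigma_1$ and an isomorphism
$$(Y \# \Sigma_1) \# M'' \cong X \# M''.$$
Since $\sigma\tau\sigma$ fixes $[\Gamma'']$, the statement about $\pi_1$ in Theorem \ref{thm:conj} shows that this isomorphism preserves the conjugacy class of $\Gamma''$. A second application of Theorem \ref{thm:conj} gives $X \cong Y \# \Sigma_1 \# \Sigma_2$.

In the topological and PL categories, homotopy spheres of dimension $n \ge 5$ are standard. If $M$ is the smooth torus, then $\Sigma_1$ and $\Sigma_2$ can be taken to be standard by the second part of Theorem \ref{thm:conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Choose a prime $m > 2r$, and apply Propositions \ref{prop:stable} and \ref{prop:bias} to $L_1, \dots, L_r$.
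\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}]
For a finite connected $2$-complex $L$ and $n \ge 5$, let $M^n(L)$ be the boundary of the parallelizable smooth $(n+1)$-dimensional thickening of $L$. We use the following properties from \cite[\S 4]{BCF}; the last one is due to Kreck and Schafer \cite[Proposition II.1]{KS}.
\begin{enumerate}
\item The oriented diffeomorphism type of $M^n(L)$ depends only on the simple homotopy type of $L$.
\item $M^n(L \vee S^1) \cong M^n(L) \# (S^1 \times S^{n-1})$.
\item If $M^n(L)$ and $M^n(L')$ are homotopy equivalent, then so are $L$ and $L'$.
\end{enumerate}
With the complexes of Theorem \ref{thm:complex}, the manifolds $X_k = M^n(L_k)$ have the required properties.
\end{proof}

\end{document}
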